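\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathcal{B}}

\title{The exact number of stationary solutions\\ of some neural field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neural fields are nonlinear integro-differential equations whose stationary solutions model persistent cortical activity. Veltz and Faugeras showed by degree theory that on a bounded cortex these solutions, when nondegenerate, are odd in number, and that a continuum of them crosses every range of the slope of the sigmoid. They left open whether continuation reaches all of them. In this paper we determine the whole solution set on an interval, for the Gaussian and for every other even totally positive convolution kernel. With a balanced input there are exactly $2N+1$ solutions at every slope, where $N$ is the number of unstable modes of the zero state. They lie on pitchfork branches with no fold and no secondary bifurcation, and we compute their unstable dimensions. The same holds for the radial solutions of the Gaussian model on a ball of any dimension. On an interval with a bell-shaped input, the solutions for all thresholds form a single analytic curve. Two examples show that total positivity cannot be dropped: a positive concave kernel can have exponentially many solutions, and the ring model has solutions that are not connected to zero.
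\end{abstract}

\section{Introduction}
Neural fields describe the mean membrane potential of populations of neurons spread over a piece of cortex \cite{WC,Amari}. Their stationary solutions, or persistent states, are the possible lasting responses of the tissue. One would like to know how many there are, which are stable, and whether a numerical method has found them all.

Three methods are in common use. The first replaces the sigmoid by a Heaviside function and constructs solutions explicitly \cite{Amari,KKO}. The second chooses a kernel with a rational Fourier transform and studies a differential equation \cite{LT}; this excludes the Gaussian. The third uses bifurcation and degree theory.

The third method is that of Veltz and Faugeras \cite{VF}. Their main result \cite[Proposition 2.9]{VF} gives a priori bounds, existence, uniqueness for small slopes $\lambda$, the parity of the number of nondegenerate solutions, and one continuum of solutions over each interval of slopes. It applies to very general kernels, but it gives no upper bound on the number of solutions once uniqueness is lost. For one population on an interval with a symmetric convolution kernel, they leave open whether all solutions of the balanced equation are connected to zero \cite[section 3.1.1]{VF}. They also leave open whether multiparameter continuation is exhaustive \cite[section 7]{VF}.

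The model for a complete answer is the theorem of Chafee and Infante \cite{CI} on $u''+\lambda f(u)=0$, whose proof takes place in the phase plane. For integral equations with oscillation kernels, Pimbley \cite{Pimbley} studied the branches of sublinear problems and the possibility of secondary bifurcations, and Rabinowitz \cite{Rab} obtained unbounded continua with a fixed number of zeros. Uniqueness of a solution with a given number of zeros is known for certain problems with power nonlinearities \cite{Buslaev,EP}. Counting sign changes also yields nondegeneracy of positive solutions of some nonlocal and higher order equations; see \cite{FL} and, recently, \cite{Konig}. We know of no earlier exact count, valid at all slopes, for a sigmoid and a Gaussian kernel.

We obtain such a count for all even totally positive convolution kernels on an interval, and for radial states of the Gaussian model in every dimension (theorem \ref{th:count}). We also prove that continuation in the threshold is exhaustive on an interval with a bell-shaped input (theorem \ref{th:curve}). Our hypotheses are narrower than those of \cite{VF}, and we show that a restriction is necessary: for general symmetric convolutions both the count and the connectedness are false.

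As in the theory of differential equations, we use the derivative of a solution as a comparison function. Two difficulties are new. The derivative solves the linearized equation only up to point sources on the boundary, and we include these sources in the count of sign changes. In dimension $d\ge2$ the derivative solves a radial problem of dimension $d+2$, and we return to dimension $d$ by proving that every radial eigenvalue of a weighted Gaussian kernel decreases with the dimension.

Section \ref{sec:frame} sets up the problem and states the two theorems, which are proved in section \ref{sec:explore}. Sections \ref{sec:many} and \ref{sec:ring} contain the counterexamples. Two lemmas on sign changes are proved in the appendix.

\section{General framework}\label{sec:frame}
Let $\Omega$ be the ball of radius $R$ centered at the origin of $\R^d$. We consider, in $C(\overline\Omega)$, the equation
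\begin{equation}\label{eq:dyn}
\dot V=-V+J\cdot S(\lambda V)+I,\qquad [J\cdot U](x)=\int_\Omega J(x-y)U(y)\,dy,
\end{equation}
where $S(z)=1/(1+e^{-z})$ and $\lambda\ge0$. Put $S_0(z)=S(z)-\frac12=\frac12\tanh\frac z2$. We call the input $I=-\frac12J\cdot1$ \emph{balanced}. For this input the persistent states solve
\begin{equation}\label{eq:bal}
V=J\cdot S_0(\lambda V),
\end{equation}
which is the equation of \cite[section 3.1]{VF}. Note that
\begin{equation}\label{eq:sub}
0<S_0'(z)<S_0(z)/z<\tfrac14\qquad(z\ne0).
\end{equation}

\subsection{Choice of the connectivity}
A kernel $k$ is \emph{totally positive} if $\det\big(k(x_i,y_j)\big)\ge0$ for all $n$, all $x_1<\dots<x_n$ and all $y_1<\dots<y_n$. We make one of the following assumptions.
\begin{description}
\item[(H1)] $d=1$, the function $J\ne0$ is continuous, even and integrable on $\R$, and $J(x-y)$ is totally positive on $\R^2$.
\item[(H2)] $d\ge2$ and $J$ is a radial Gaussian. After rescaling, $J(x)=(4\pi)^{-d/2}e^{-|x|^2/4}$.
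\end{description}

The functions in (H1) are the even P\'olya frequency functions. By Schoenberg's theorem \cite{Sch,Karlin} they are exactly those with
\[
\widehat J(\xi)=Ce^{-\gamma\xi^2}\prod_j(1+a_j^2\xi^2)^{-1},\qquad C>0,\quad\gamma,a_j\ge0,\quad 0<\gamma+\sum_ja_j^2<\infty .
\]
They include Gaussians, $e^{-|x|}$, $(1+|x|)e^{-|x|}$ and $1/\cosh x$. Each is the convolution of a finite positive measure with a Gaussian or a two-sided exponential, so it is positive and Lipschitz. The minors of order two show that $J$ is log-concave, and $\widehat J>0$ gives $J(x)<J(0)$ for $x\neq0$. Hence $J$ is strictly decreasing on $[0,\infty)$.

To treat (H2) we use the radial heat kernel of real dimension $D\ge2$. With $\nu=D/2-1$ it is
\begin{equation}\label{eq:kD}
k_D^t(r,s)=\frac{e^{-(r^2+s^2)/4t}}{2t\,(rs)^{\nu}}I_\nu\Big(\frac{rs}{2t}\Big)
=\frac{e^{-(r^2+s^2)/4t}}{2t\,(4t)^\nu}\sum_{j\ge0}\frac{(rs/4t)^{2j}}{j!\,\Gamma(j+\nu+1)} .
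\end{equation}
This is the kernel, for the measure $s^{D-1}ds$, of the symmetric Markov semigroup generated by $\partial_r^2+\frac{D-1}r\partial_r$. By the Cauchy--Binet formula and the positivity of generalized Vandermonde determinants, all its minors on $[0,\infty)^2$ are positive. We write $k_D=k_D^1$. Under (H2), $J$ acts on radial functions through $k_d$. Differentiating the series gives
\begin{equation}\label{eq:inter}
\frac{s^{D-1}}r\,\partial_rk_D=\frac{s^{D-1}}2\,(s^2k_{D+2}-k_D)=-\partial_s\big(s^Dk_{D+2}\big).
\end{equation}

\subsection{The linear problem}
We treat two families of operators together. In the first, $k(x,y)=J(x-y)$ with $J$ as in (H1), $R_0=-R$ and $d\omega=dy$. In the second, $k=k_D$, $R_0=0$ and $d\omega=y^{D-1}dy$. For a continuous weight $q>0$ on $[R_0,R]$ we set
\[
K_qg(x)=\int_{R_0}^Rk(x,y)q(y)g(y)\,d\omega(y).
\]
This operator is self-adjoint in $L^2(q\,d\omega)$.

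We recall the theorem of Kellogg, Gantmacher and Krein \cite{GK,Pinkus}. Let a kernel on a compact interval be continuous, symmetric and totally positive, with positive principal minors at distinct interior points. Then its nonzero eigenvalues form an infinite sequence of simple positive eigenvalues. The $n$th eigenfunction has exactly $n-1$ interior zeros and changes sign at each of them.

The theorem applies to $K_q$ after symmetrization; under (H1) the principal minors are positive because $\widehat J>0$. We denote the eigenvalues by $\mu_1(q)>\mu_2(q)>\cdots$, or by $\mu_n^D(q)$ when the dimension matters. They are also the nonzero eigenvalues of $K_1^{1/2}qK_1^{1/2}$ in $L^2(d\omega)$. By the min-max principle they are continuous in $q$, and
\begin{equation}\label{eq:mono}
q<h\ \text{ almost everywhere}\quad\Longrightarrow\quad\mu_n(q)<\mu_n(h).
\end{equation}

For a function $g$ on an interval and reals $b_0,b_1$, let $Z(b_0,g,b_1)$ be the supremum, over all finite sequences $x_1<\dots<x_p$, of the number of sign changes in
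\[
b_0,\ g(x_1),\ \dots,\ g(x_p),\ b_1,
\]
zeros being discarded. Put $Z(g)=Z(0,g,0)$. These numbers are lower semicontinuous under pointwise convergence of $g$.

\begin{lemma}\label{lem:vd}
Let $k(x,y)$ be any continuous totally positive kernel, with $x$ in an interval and $y\in[R_0,R]$. Let $g$ be continuous and
$G=b_0k(\cdot,R_0)+K_qg+b_1k(\cdot,R)$. Then $Z(b_0,G,b_1)\le Z(b_0,g,b_1)$.
\end{lemma}

\begin{lemma}\label{lem:simple}
Let $e$ be the $n$th eigenfunction of $K_q$.
\begin{enumerate}
\item The function $e$ is $C^1$, its zeros are simple, and $e(R_0)e(R)\ne0$.
\item If $k=k_D$ and $0<t<1$, then the zeros in $(0,\infty)$ of
\begin{equation}\label{eq:phi}
\phi(t,\cdot)=\int_0^Rk_D^t(\cdot,s)q(s)e(s)s^{D-1}ds
\end{equation}
are simple.
\end{enumerate}
\end{lemma}

Both lemmas are proved in appendix \ref{app}. We also use Jentzsch's theorem: the spectral radius of a symmetric Hilbert--Schmidt operator with a positive kernel is a simple eigenvalue, with a positive eigenfunction.

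\subsection{The set of persistent states}
Let $X=C([R_0,R])$. Under (H2) we take $D=d$ and identify $X$ with the radial continuous functions on $\overline\Omega$. Let $\mB_\lambda$ be the set of solutions of \eqref{eq:bal} in $X$. The numbers $\sigma_n=\mu_n(1)$ are the eigenvalues of $J$ in $X$, and we put
\[
\lambda_n=4/\sigma_n,\qquad N(\lambda)=\#\{n:\lambda_n<\lambda\}.
\]

\begin{theorem}\label{th:count}
Assume (H1) or (H2), and let $R>0$ be arbitrary.
\begin{enumerate}
\item There are analytic maps $V_n:(\lambda_n,\infty)\to X$, $n\ge1$, with $V_n(\lambda)\to0$ as $\lambda\downarrow\lambda_n$, such that for every $\lambda\ge0$
\[
\mB_\lambda=\{0,\pm V_1(\lambda),\dots,\pm V_{N(\lambda)}(\lambda)\},\qquad\#\mB_\lambda=2N(\lambda)+1 .
\]
\item The function $V_n(\lambda)$ has exactly $n-1$ zeros in $[R_0,R]$, all interior and simple. Under (H1) it is even for odd $n$ and odd for even $n$.
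\item The linearization of \eqref{eq:dyn} in $X$ at $\pm V_n(\lambda)$ is invertible and has exactly $n-1$ positive eigenvalues.
\item For $\lambda>\lambda_1$, the states $\pm V_1(\lambda)$ are linearly stable in $C(\overline\Omega)$. Every other solution of \eqref{eq:bal}, radial or not, is linearly unstable.
\end{enumerate}
\end{theorem}

The second theorem concerns inputs that need not be balanced. Let $I_0\in W^{1,2}(-R,R)$ be even and nonincreasing on $[0,R]$; the choice $I_0=0$ is allowed. We add a constant $\varepsilon\in\R$, which amounts to choosing the threshold:
\begin{equation}\label{eq:input}
V=J\cdot S(\lambda V)+I_0+\varepsilon .
\end{equation}

\begin{theorem}\label{th:curve}
Assume (H1).
\begin{enumerate}
\item Every solution of \eqref{eq:input} is even and strictly decreasing on $[0,R]$.
\item For every $\lambda\ge0$ and $a\in\R$, exactly one pair $(V,\varepsilon)$ solves \eqref{eq:input} with $V(0)=a$. It depends analytically on $(\lambda,a)$. For given $(\lambda,\varepsilon)$ there are finitely many solutions.
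\item The linearization at a solution has at most one nonnegative eigenvalue. Its largest eigenvalue has the sign of $-\partial\varepsilon/\partial a$.
\end{enumerate}
\end{theorem}

Thus at each slope all solutions lie on one curve, and their stability can be read from the direction of that curve.

\section{Determining the set of persistent states}\label{sec:explore}
We first compare the linear problems of different dimensions; this is needed only under (H2). We then compute the unstable dimension of an arbitrary solution of \eqref{eq:bal}, without assuming that it lies on a known branch, and deduce the count.

\subsection{Dependence of the eigenvalues on the dimension}
\begin{proposition}\label{prop:dim}
For every continuous $q>0$ on $[0,R]$ and every $n\geq 1$, the function $D\mapsto\mu_n^D(q)$ is strictly decreasing on $[2,\infty)$.
\end{proposition}

\begin{proof}
Let $P_t^\nu$ be the operator with kernel $(rs)^\nu k_D^t(r,s)$ on $H=L^2((0,\infty),r\,dr)$. For $\nu>0$ it is the Bessel semigroup, associated with the closed form
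\[
\int_0^\infty\big(g'^2+\nu^2r^{-2}g^2\big)\,r\,dr .
\]
The domain $\{g\in H:g',\,g/r\in H\}$ of this form does not depend on $\nu>0$.

The number $\mu(\nu)=\mu_n^D(q)$ is the $n$th eigenvalue of $\sqrt q\,P_1^\nu\sqrt q$ on $L^2((0,R),r\,dr)$, and it is simple. By \eqref{eq:kD} this operator is continuous in $\nu\ge0$, and $C^1$ in $\nu>0$, for the Hilbert--Schmidt norm. So it suffices to prove $\mu'(\nu)<0$ for $\nu>0$.

\emph{A formula for the derivative.} Fix $\nu>0$. Let $e$ be the $n$th eigenfunction, with $\int qe^2d\omega=1$, and let $g=r^\nu qe$, extended by zero. First order perturbation theory gives $\mu'(\nu)=\langle(\partial_\nu P_1^\nu)g,g\rangle$. For $\nu'>\nu$, differentiating $\langle P_t^{\nu'}g,P_{1-t}^\nu g\rangle$ in $t$ gives
\[
\langle(P_1^{\nu'}-P_1^\nu)g,g\rangle=-(\nu'^2-\nu^2)\int_0^1\!\!\int_0^\infty r^{-2}\,(P_t^{\nu'}g)(P_{1-t}^\nu g)\,r\,dr\,dt .
\]
Since $I_\nu(z)$ decreases with $\nu\geq0$ for $z>0$, we have $|P_t^{\nu'}g|\le P_t^\nu|g|$. The latter function is at most $r^\nu\|qe\|_\infty$, and its norm in $H$ is at most $\|g\|$. We may therefore let $\nu'\downarrow\nu$ by dominated convergence.

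We have $P_t^\nu g=r^\nu\phi(t,\cdot)$, with $\phi$ as in \eqref{eq:phi} and $\phi(0,\cdot)=qe\mathbf 1_{[0,R]}$. Set
\[
\psi(t,r)=\phi(1-t,r),\qquad W(t,r)=\int_0^r\phi(t,s)\psi(t,s)s^{D-1}ds .
\]
Then $W$ is bounded, and $W=O(r^D)$ at the origin with $D>2$. An integration by parts gives
\begin{equation}\label{eq:mup}
\mu'(\nu)=-2\nu\int_0^1\!\!\int_0^\infty r^{-2}\,\partial_rW\,dr\,dt=-4\nu\int_0^1\!\!\int_0^\infty r^{-3}\,W\,dr\,dt .
\end{equation}

\emph{The sign of $W$.} The map $t\mapsto\phi(t,\cdot)$ is continuous in $L^2(s^{D-1}ds)$, so $W$ is continuous on the compact set $[0,1]\times[0,\infty]$. On the boundary,
\[
W(t,0)=0,\qquad W(t,\infty)=\mu(\nu)>0,\qquad W(0,r)=W(1,r)=\mu(\nu)\int_0^{\min(r,R)}qe^2d\omega\ge0 .
\]
In the interior, the heat equation gives
\[
\partial_rW=r^{D-1}\phi\psi,\qquad\partial_tW=r^{D-1}(\psi\,\partial_r\phi-\phi\,\partial_r\psi).
\]
Suppose that $W$ has an interior minimum at $(t_0,r_0)$. By the first formula, one of $\phi,\psi$ vanishes there. Its zero is simple by lemma \ref{lem:simple}, so the second formula forces the other function to vanish too. That zero is also simple. Hence $\phi\psi(t_0,\cdot)$ has the same strict sign on both sides of $r_0$, and $W(t_0,\cdot)$ is strictly monotone near $r_0$. This is a contradiction.

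Thus $W\ge0$. Since $W\not\equiv0$, formula \eqref{eq:mup} gives $\mu'(\nu)<0$.
\end{proof}

\subsection{The balanced case}
Let $V\in\mB_\lambda\setminus\{0\}$, so that $\lambda>0$. Define
\[
m=S_0(\lambda V),\qquad q=\lambda S_0'(\lambda V),\qquad h=m/V,
\]
with $h=\lambda/4$ where $V=0$. The positive weight $h$ depends continuously on $(V,\lambda)$, and \eqref{eq:bal} reads $K_hV=V$. Therefore $\mu_n(h)=1$ for exactly one $n$. We denote by $\Sigma_n$ the set of pairs $(V,\lambda)$ with $V\in\mB_\lambda\setminus\{0\}$ and $\mu_n(h)=1$.

By lemma \ref{lem:simple}, such a $V$ has exactly $n-1$ zeros, all interior and simple. By \eqref{eq:sub} and \eqref{eq:mono},
\begin{equation}\label{eq:upper}
\mu_n(q)<1<\mu_n(\lambda/4)=\lambda/\lambda_n .
\end{equation}
This comparison is classical for sublinear problems; compare \cite{Pimbley}. The linearization at $V$ is $K_q-\mathrm{Id}$, so it remains to control the first $n-1$ eigenvalues.

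\begin{proposition}\label{prop:index}
If $(V,\lambda)\in\Sigma_n$ and $n\ge2$, then $\mu_{n-1}(q)>1$.
\end{proposition}

\begin{proof}
We may assume $V(R_0)>0$. Define
\[
\begin{array}{lllll}
\text{under (H1):}&\tilde k=k,&w=V',&b_0=m(-R),&b_1=-m(R);\\[2pt]
\text{under (H2):}&\tilde k=k_{d+2},&w=V'/r,&b_0=0,&b_1=-R^dm(R).
\end{array}
\]
Let $\tilde K_q$ be the operator associated with $\tilde k$ and its measure $d\tilde\omega$, which is $s^{d+1}ds$ under (H2). Differentiate \eqref{eq:bal} and integrate by parts, using \eqref{eq:inter} under (H2). This gives
\begin{equation}\label{eq:w}
w=b_0\tilde k(\cdot,R_0)+\tilde K_qw+b_1\tilde k(\cdot,R).
\end{equation}
In particular $w$ is Lipschitz. At the $i$th zero of $V$ it has the sign $(-1)^i$, and $b_1$ has the sign $(-1)^n$. Hence
\begin{equation}\label{eq:Zlow}
Z(b_0,w,b_1)\ge n-1 .
\end{equation}

Let $\mu$ be the $(n-1)$th eigenvalue of $\tilde K_q$, and let $e$ be its eigenfunction with $e(R_0)>0$. Then $e(R)$ has the sign $(-1)^n$, so
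\begin{equation}\label{eq:signs}
b_0e(R_0)\ge0,\qquad b_1e(R)>0 .
\end{equation}
Multiplying \eqref{eq:w} by $qe$ and integrating, we find
\[
(1-\mu)\int qwe\,d\tilde\omega=\mu\,\big(b_0e(R_0)+b_1e(R)\big)>0 .
\]
Thus $\mu\ne1$.

Now put $z(t)=Z(b_0,w+te,b_1)$. By \eqref{eq:w},
\[
w+\mu te=b_0\tilde k(\cdot,R_0)+\tilde K_q(w+te)+b_1\tilde k(\cdot,R),
\]
so lemma \ref{lem:vd} gives $z(\mu t)\le z(t)$. The zeros of $e$ are simple and $w$ is Lipschitz. For large $t>0$, the function $w+te$ therefore has exactly $n-2$ sign changes, and has the signs of $e$ at both ends. By \eqref{eq:signs}, $z(t)=n-2$ for such $t$. If $\mu<1$, lower semicontinuity would give
\[
z(0)\le\liminf_{j\to\infty}z(\mu^jt)\le n-2,
\]
contradicting \eqref{eq:Zlow}. Hence $\mu>1$.

Under (H1) this is the assertion. Under (H2), proposition \ref{prop:dim} gives $\mu_{n-1}^d(q)>\mu_{n-1}^{d+2}(q)=\mu>1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:count}]
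By \eqref{eq:upper} and proposition \ref{prop:index}, at each point of $\Sigma_n$ we have $\lambda>\lambda_n$, and $K_q-\mathrm{Id}$ is invertible with exactly $n-1$ positive eigenvalues.

The eigenvalues $\mu_j(h)$ are distinct and continuous in $(V,\lambda)$. So $\Sigma_n$ is open and closed in the set of nonzero solutions. If points of $\Sigma_n$ converge to $(0,\lambda)$, then $\mu_n(\lambda/4)=1$, that is, $\lambda=\lambda_n$. All solutions are uniformly bounded and uniformly Lipschitz. The projection $\Sigma_n\to(\lambda_n,\infty)$ is therefore proper, and by the implicit function theorem it is a local homeomorphism. It follows that $\Sigma_n$ is a finite disjoint union of graphs of analytic maps defined on all of $(\lambda_n,\infty)$. Each of these maps tends to $0$ as $\lambda\downarrow\lambda_n$, because a nonzero limit point would belong to $\Sigma_n$ and violate \eqref{eq:upper}.

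We count the graphs near $(0,\lambda_n)$. The eigenvalue $\sigma_n$ is algebraically simple. By the Crandall--Rabinowitz theorem \cite{CR}, the nonzero solutions near this point are given by $(V(s),\lambda(s))$, $0<|s|<\delta$, where the curve is $C^1$, passes through $(0,\lambda_n)$ at $s=0$, and has $dV/ds\ne0$. For small $\delta$ these solutions belong to $\Sigma_n$. Hence $\lambda(s)>\lambda_n$ for $s\ne0$. Also $\lambda'(s)\ne0$ for $s\neq0$, since otherwise $dV/ds$ would lie in the kernel of $K_q-\mathrm{Id}$. Each value slightly above $\lambda_n$ is thus taken exactly twice, and there are exactly two graphs. They are exchanged by $V\mapsto-V$.

Under (H1), the reflection $x\mapsto-x$ preserves $\Sigma_n$. So $V_n$ is even or odd, and its $n-1$ simple zeros decide which. This proves parts 1 to 3, and part 4 under (H1).

Assume (H2). At a radial solution, the positive eigenfunction of the linearization in $C(\overline\Omega)$ is unique up to a factor, hence radial. So part 3 decides the stability of nonzero radial solutions, and $0$ is unstable for $\lambda>\lambda_1$. For a nonradial solution we argue as is usual for parabolic equations \cite{Matano}. Some angular derivative $x_i\partial_jV-x_j\partial_iV$ is nonzero. It has mean zero and is an eigenfunction of $U\mapsto J\cdot(qU)$ with eigenvalue $1$. By Jentzsch's theorem the largest eigenvalue of this operator exceeds $1$.
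\end{proof}

\begin{remark}
The proof applies to every odd bounded analytic function $S_0$ that satisfies \eqref{eq:sub} and $S_0'(0)=\frac14$.
\end{remark}

\subsection{Bell-shaped inputs and arbitrary thresholds}
\begin{proof}[Proof of theorem \ref{th:curve}]
We write the linear arguments for $\lambda>0$. For $\lambda=0$ the integral operators that occur in them vanish, and their conclusions are immediate.

\emph{Symmetry.} We use moving planes in integral form \cite{CLO}. Let $m=S(\lambda V)$ on $[-R,R]$ and $m=0$ elsewhere. For $0<\tau<R$ and $\tau<x\le R$ put $w_\tau(x)=V(2\tau-x)-V(x)$. Then
\[
w_\tau(x)=\int_\tau^\infty\big[J(x-y)-J(x+y-2\tau)\big]\big(m(2\tau-y)-m(y)\big)dy+I_0(2\tau-x)-I_0(x).
\]
The kernel in brackets is positive. For $\tau<y<R$ we have $m(2\tau-y)-m(y)=c_\tau(y)w_\tau(y)$, where $c_\tau(y)$ is positive and continuous in $(\tau,y)$. The integral over $y>R$ is positive, and $I_0(2\tau-x)\ge I_0(x)$. Thus
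\[
w_\tau=T_\tau w_\tau+f_\tau,\qquad f_\tau>0,
\]
where $T_\tau$ has a positive kernel and is self-adjoint in $L^2((\tau,R),c_\tau dy)$.

Pairing this equation with the positive eigenfunction of $T_\tau$ shows that the spectral radius of $T_\tau$ is not $1$. That radius is continuous in $\tau$ and tends to $0$ as $\tau\to R$, so it is always less than $1$. The Neumann series now gives $w_\tau>0$. Hence $V$ is strictly decreasing on $[0,R]$. Letting $\tau\to0$ gives $V(-x)\ge V(x)$ for $x>0$. Since $V(-\cdot)$ is also a solution, $V$ is even.

\emph{Odd perturbations.} Let $q=\lambda S'(\lambda V)$. On $[0,R]^2$ define
\[
k^\pm(x,y)=J(x-y)\pm J(x+y),\qquad k^0(x,y)=k^+(x,y)-2J(x)J(y)/J(0),
\]
and let $K^\pm$, $K^0$ be the operators with these kernels and the measure $q\,dy$. The function $v=-V'\ge0$ satisfies
\[
v=K^-v+m(R)\,k^-(\cdot,R)-I_0' .
\]
As $k^->0$ for $x,y>0$, pairing with the positive eigenfunction of $K^-$ shows that its spectral radius is less than $1$.

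\emph{Even perturbations.} We claim that $0\le k^0\le k^-$. The upper bound is the inequality $J(0)J(x+y)\le J(x)J(y)$, which follows from log-concavity. For the lower bound, the minor of $J(\cdot-\cdot)$ with rows $-x,0,x$ and columns $-y,0,y$ equals $J(0)k^-(x,y)k^0(x,y)$, and it is nonnegative.

Consequently $(\mathrm{Id}-K^0)^{-1}$ exists and preserves nonnegativity. Put
\[
j=\frac J{J(0)},\qquad\Lambda(z)=2\int_0^RJqz\,dy,\qquad\zeta_0=(\mathrm{Id}-K^0)^{-1}j,\qquad\zeta_1=(\mathrm{Id}-K^0)^{-1}(1-j)\ge0 .
\]
Then $K^+z=K^0z+\Lambda(z)j$ and $K^+z(0)=\Lambda(z)$. Linearizing \eqref{eq:input} and the condition $V(0)=a$ on even functions gives
\[
z=K^+z+\dot\varepsilon,\qquad z(0)=\dot a .
\]
These equations imply $\Lambda(z)+\dot\varepsilon=\dot a$, and then
\begin{equation}\label{eq:tangent}
z=\dot a\,\zeta_0+\dot\varepsilon\,\zeta_1,\qquad\big(1+\Lambda(\zeta_1)\big)\dot\varepsilon=\big(1-\Lambda(\zeta_0)\big)\dot a .
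\end{equation}
If $\dot a=0$, then $\dot\varepsilon=0$ and $z=0$. By the Fredholm alternative, the map $(z,\dot\varepsilon)\mapsto(z-K^+z-\dot\varepsilon,z(0))$ is invertible on $C([0,R])\times\R$.

\emph{The global parametrization.} By the implicit function theorem, $(V,\varepsilon,\lambda)\mapsto(\lambda,V(0))$ is a local homeomorphism from the solution set to $[0,\infty)\times\R$, with analytic local inverses. It is proper because the functions $V-I_0-\varepsilon$ are uniformly bounded and uniformly Lipschitz. Hence all its fibers have the same cardinality, and at $\lambda=0$ this cardinality is one. For fixed $\lambda$, the function $a\mapsto\varepsilon$ is analytic and $\varepsilon-a$ is bounded, so each value is taken finitely many times. This proves part 2.

\emph{Stability.} The weight $q$ is even, so the second eigenfunction of $K_q$ on $[-R,R]$ is odd. The bound on $K^-$ then gives $\mu_2(q)<1$. Finally,
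\[
K^+\zeta_0-\zeta_0=\big(\Lambda(\zeta_0)-1\big)j,\qquad\zeta_0>0.
\]
Pairing with the positive eigenfunction of $K^+$ shows that $\mu_1(q)-1$ has the sign of $\Lambda(\zeta_0)-1$. By \eqref{eq:tangent} this is the sign of $-\partial\varepsilon/\partial a$.
\end{proof}

\section{An excitatory field with exponentially many states}\label{sec:many}
One might expect theorem \ref{th:count} to hold for every positive bell-shaped kernel. It does not, even if the kernel is concave and positive semidefinite.

\begin{proposition}\label{prop:many}
Let $\Omega=(-1,1)$ and $M\ge1$. There are a slope $\lambda$ and an even analytic function $J$, positive and strictly concave on $[-2,2]$, with the following properties. The operator $J$ is positive semidefinite of rank $2M+2$, so that $2N(\lambda)+1\le4M+5$, and \eqref{eq:bal} has at least $3^M$ solutions.
\end{proposition}

\begin{proof}
Choose rationally independent $\gamma_1,\dots,\gamma_M>0$ and set
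\[
J(x)=\kappa^3\cos(x/2)+\sum_{i=1}^M\cos(\kappa\gamma_ix).
\]
For large $\kappa$ this kernel has the stated shape and rank, and it is positive semidefinite. Let $\langle\cdot\rangle$ denote the mean over $\Omega$. The function
\[
u=\lambda V/2=c_0\cos(x/2)+\sum_ic_i\cos(\kappa\gamma_ix)
\]
gives a solution if
\[
\kappa^{-3}c_0=\tfrac\lambda2\langle\cos(x/2)\tanh u\rangle,\qquad c_i=\tfrac\lambda2\langle\cos(\kappa\gamma_ix)\tanh u\rangle .
\]
By equidistribution, as $\kappa\to\infty$ this system converges in $C^1_{\rm loc}(\R^{M+1})$ to
\begin{equation}\label{eq:avg}
0=\tfrac\lambda2\,\mathbb E[\cos(x/2)\tanh U],\qquad c_i=\tfrac\lambda2\,\mathbb E[\cos\vartheta_i\tanh U].
\end{equation}
Here $U=c_0\cos(x/2)+\sum c_i\cos\vartheta_i$, and $\mathbb E$ is the mean over $x\in\Omega$ and $\vartheta\in(\R/2\pi\mathbb Z)^M$. It suffices to find $3^M$ nondegenerate solutions of \eqref{eq:avg}, since they persist for large $\kappa$.

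Take $c_0=0$. Shifting all the angles by $\pi$ shows that the first equation holds and that the Jacobian is block diagonal. Its entry for $c_0$ is nonzero. Now put $\lambda=4(1+\delta)$ and $c_i=2\sqrt\delta\,y_i$ with $\delta>0$. Expanding $\tanh$, the other equations become
\[
y_i\Big(1-y_i^2-2\sum_{j\ne i}y_j^2\Big)=O(\delta)\qquad\text{in }C^1_{\rm loc}.
\]
At $\delta=0$, choose any set of $p$ indices, put $y_i=\pm(2p-1)^{-1/2}$ on it, and put $y_i=0$ elsewhere. This gives $3^M$ solutions. Off the chosen set the Jacobian is diagonal, with entries $-1/(2p-1)$. On the chosen set it equals $2\mathbf 1\mathbf 1^T-\mathrm{Id}$ up to invertible diagonal factors. All these solutions are therefore nondegenerate, and they persist for small $\delta>0$.
\end{proof}

\section{Disconnected states in the ring model}\label{sec:ring}
We turn to the question of connectedness. The balanced ring model of \cite[section 5]{VF} is
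\begin{equation}\label{eq:ring}
V(x)=\int_{-\pi/2}^{\pi/2}\big[J_0+J_1\cos\alpha(x-y)\big]S_0(\lambda V(y))\frac{dy}\pi,\qquad J_0=\pm1 .
\end{equation}
We keep the values $\alpha=2.2$ and $J_1=3/2$ used there.

\begin{proposition}\label{prop:ring}\leavevmode
\begin{enumerate}
\item If $J_0=-1$, every solution of \eqref{eq:ring} is even or odd.
\item If $J_0=1$, the set of solutions $(V,\lambda)$, $\lambda\ge0$, has a nonempty open and closed subset that contains no point $(0,\lambda)$.
\end{enumerate}
\end{proposition}

Part 1 confirms, for these parameter values, the conjecture of \cite[section 5.2.1]{VF} that the two pitchfork branches keep their parities and do not meet. Part 2 shows that for a symmetric, positive semidefinite convolution, solutions need not be connected to zero.

\begin{proof}
Put $\xi=\alpha x\in(-\ell,\ell)$ with $\ell=1.1\pi$, and let $\langle\cdot\rangle$ be the mean over this interval. Write $u=\lambda V/2=c+A\cos\xi+B\sin\xi$ and $T=\tanh u$. The equation becomes
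\begin{equation}\label{eq:cAB}
c=\tfrac\lambda4J_0\langle T\rangle,\qquad A=\tfrac{3\lambda}8\langle T\cos\xi\rangle,\qquad B=\tfrac{3\lambda}8\langle T\sin\xi\rangle .
\end{equation}
Hence $\langle u'T\rangle=0$, which means $\cosh u(\ell)=\cosh u(-\ell)$. Since $\sin\ell\neq0$, it follows that
\begin{equation}\label{eq:alt}
B\,(c+A\cos\ell)=0 .
\end{equation}

1. Suppose that $u$ is neither even nor odd. Then $c=-A\cos\ell$ and $A\ne0$. The even part of $T$ has the same sign as the even part $c+A\cos\xi$ of $u$. Therefore
\[
0<\tfrac\lambda4\langle(c+A\cos\xi)T\rangle=-c^2+\tfrac23A^2=A^2\big(\tfrac23-\cos^2\ell\big).
\]
This is false because $\cos^2\ell>0.9$.

2. Let $\mathcal D$ be the set of solutions with $0<-c<A$. It is relatively open and contains no point $(0,\lambda)$. Since $\cos\ell<0$, \eqref{eq:alt} gives $B=0$ on $\mathcal D$. So $u=A(Y-z)$, where $Y=\cos\xi$ and $z=-c/A\in(0,1)$. Eliminating $\lambda$ from \eqref{eq:cAB} gives
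\[
G(A,z):=A^{-1}\big\langle(1+\tfrac32zY)\tanh(A(Y-z))\big\rangle=0 .
\]
Conversely, at a zero of $G$ with $A>0$ and $0<z<1$ we have
\[
(1+\tfrac32z^2)\langle YT\rangle=\langle(Y-z)T\rangle>0,
\]
so that $\lambda=8A/(3\langle YT\rangle)>0$ gives a point of $\mathcal D$.

The function $G$ extends continuously to $[0,\infty)\times[0,1]$. We show that it is negative on the three sides of this half strip.
\begin{itemize}
\item Let $m_1=\langle Y\rangle=\frac{\sin\ell}\ell\in(-0.09,0)$ and $m_2=\langle Y^2\rangle=\frac12+\frac{\sin2\ell}{4\ell}<0.55$. Then
\[
G(0,z)=m_1(1-\tfrac32z^2)+z(\tfrac32m_2-1).
\]
This is convex in $z$ and negative at $z=0$ and $z=1$, hence negative on $[0,1]$.
\item We have $G(A,0)<0$ for $A>0$, because $\tanh(A\cos\xi)$ has integral zero on $(0,\pi)$ and is negative on $(\pi,\ell)$.
\item For $A>0$ the function $\rho(Y)=\tanh(A(1-Y))/(A(1-Y))$ is positive and increasing on $[-1,1]$. The product $(1+\frac32Y)(Y-1)$ passes from positive to negative at $Y=-\frac23$. Hence
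\[
G(A,1)=\big\langle(1+\tfrac32Y)(Y-1)\rho(Y)\big\rangle\le\rho(-\tfrac23)\,G(0,1)<0 .
\]
\end{itemize}
Along a convergent sequence in $\mathcal D$, every limit point of $(A,z)$ is a zero of $G$, so it lies in the open half strip. Thus $\mathcal D$ is closed. Finally,
\[
\lim_{A\to\infty}\ell A\,G(A,\tfrac12)=\tfrac{2\pi}3-\ell+\tfrac34(\sqrt3-\sin\ell)>0.16 .
\]
So $G(A,\cdot)$ has a zero in $(0,1)$ for every large $A$, and $\mathcal D$ is not empty.
\end{proof}

\section{Conclusion}
For even totally positive convolutions on an interval, the parity and the single continuum of \cite{VF} can be replaced by a complete description. In the balanced case there are exactly $2N(\lambda)+1$ persistent states, all on the primary pitchfork branches, and only two of them are stable when $\lambda>\lambda_1$. With a bell-shaped input, continuation in the threshold finds every persistent state. For the Gaussian, the exact count extends to radial states in every dimension. For arbitrary symmetric convolutions, both the count and the connection to zero fail.

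Two questions are not settled here. We have not bounded the number of folds of the curve in theorem \ref{th:curve}, so we have no exact count for unbalanced inputs. In dimension $d\ge2$ we have shown that the nonradial balanced states are unstable, but we have not classified them.

\appendix
\section{Lemmas on sign changes}\label{app}
\begin{proof}[Proof of lemma \ref{lem:vd}]
We use Schoenberg's variation diminishing theorem \cite[Chapter 5]{Karlin}: a matrix whose minors are all nonnegative does not increase the number of sign changes of a vector.

Fix $x_1<\dots<x_p$. Replace the integral $K_qg$ by a Riemann sum with interior nodes $y_1<\dots<y_M$ and positive weights $c_j$, and call the resulting function $G_M$. Put $y_0=R_0$ and $y_{M+1}=R$. To the matrix $(k(x_i,y_j))$ add a first row $(1,0,\dots,0)$ and a last row $(0,\dots,0,1)$. Expansion along these rows shows that all minors remain nonnegative. The new matrix maps
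\[
(b_0,c_1g(y_1),\dots,c_Mg(y_M),b_1)\quad\text{to}\quad(b_0,G_M(x_1),\dots,G_M(x_p),b_1).
\]
So the second vector has at most $Z(b_0,g,b_1)$ sign changes. We conclude by refining the Riemann sum and using lower semicontinuity.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:simple}]
In part 1 let $\bar k=k$ and $G=\mu_n(q)e$ on $[R_0,R]$. In part 2 let $\bar k=k_D^t$ and $G=\phi(t,\cdot)$ on $(0,\infty)$. In both cases $G=\int\bar k(\cdot,y)q(y)e(y)\,d\omega(y)$. This function is $C^1$; under (H1) the reason is that $J$ is Lipschitz, so that $J'$ is locally integrable.

We first check that $Z(G)=n-1$ and that the zeros of $G$ are isolated. In part 1 this is the Kellogg--Gantmacher--Krein theorem. In part 2, lemma \ref{lem:vd} and the semigroup property give
\[
n-1\le Z(\phi(1,\cdot))\le Z(\phi(t,\cdot))\le Z(e)=n-1 .
\]
For the middle inequality we apply the lemma on $[0,R']$ and let $R'\to\infty$. The zeros are isolated because $G$ is analytic and nonzero.

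Let $\eta$ be continuous with compact support in $\{y\in(R_0,R):e(y)\ne0\}$, and put $P=\int\bar k(\cdot,y)q(y)\eta(y)\,d\omega(y)$. For small $|\delta|$ the function $e+\delta\eta$ has the same signs as $e$. By lemma \ref{lem:vd},
\begin{equation}\label{eq:pert}
Z(G+\delta P)\le n-1 .
\end{equation}
The $n-1$ sign changes of $G$ persist for small $|\delta|$, so no new one can appear.

Suppose that $G(x_0)=0$, and that either $x_0$ is an endpoint or $G$ does not change sign at $x_0$. Take $\eta\ge0$ nonzero, so that $P(x_0)>0$. For one sign of $\delta$, the value of $G+\delta P$ at $x_0$ has the sign opposite to that of $G$ nearby. This contradicts \eqref{eq:pert}.

Suppose next that $G$ changes sign at $x_0$ and that $G'(x_0)=0$. The function $y\mapsto\partial_x\log\bar k(x_0,y)$ is not constant almost everywhere. Under (H1) it changes sign at $y=x_0$, and for the radial kernels \eqref{eq:kD} shows that it is continuous and larger for $y>0$ than at $y=0$. We can therefore choose $\eta$ with $P(x_0)=0$ and $P'(x_0)\ne0$. For one sign of $\delta$, the function $G+\delta P$ crosses zero at $x_0$ in the direction opposite to $G$. It then has two new sign changes, again contradicting \eqref{eq:pert}.
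\end{proof}

\end{document}
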